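\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\sh}{\mathcal H}
\newcommand{\sP}{\mathcal P}
\newcommand{\sq}{\mathcal Q}
\newcommand{\sd}{\mathcal D}
\newcommand{\sj}{\mathcal J}
\newcommand{\si}{\mathcal I}
\newcommand{\DD}{\mathbb D}
\def\a{\alpha}\def\b{\beta}\def\d{\delta}\def\De{\Delta}
\def\<{\langle}\def\>{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of Hua systems]{The classification of second order Hua systems on irreducible symmetric spaces}
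\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the solutions of every real invariant second order system containing the Laplace equation, on every irreducible Riemannian symmetric space of noncompact type. No growth condition is assumed. Besides constants, pluriharmonic functions and Poisson integrals over certain minimal boundaries, there are exactly two further families. One mixes two boundaries and a logarithm, and the other lives on real Grassmannians. As a consequence we find all boundaries whose Poisson integrals are characterized by invariant second order equations.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/K$ be an irreducible Riemannian symmetric space of noncompact type and rank $r$, where $G$ is the identity component of the isometry group. Our purpose is to find all the classes of harmonic functions on $X$ which can be singled out by real $G$-invariant systems of second order.

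Let $\fp$ be the tangent space at the base point $o$. For $D=(T,v)\in S^2\fp\oplus\fp$ we put
$$\<D,f\>=\<T,\nabla^2f(o)\>+\<v,\nabla f(o)\>,$$
and we call $T$ the symbol of $D$. The Laplace--Beltrami operator is $\De=(\mathrm{Id},0)$. By a {\it system} we mean a $K$-invariant real subspace $E$ of $S^2\fp\oplus\fp$ containing $\De$. A function $f$ is {\it $E$-harmonic} if $\<D,f\circ g\>=0$ for all $D\in E$ and $g\in G$, and $\sh(E)$ is the space of these functions. Nothing is lost by omitting terms of order zero: if one is present, averaging over $K$ shows that the only solution is $0$.

The classical example is the Hua system of a bounded symmetric domain \cite{Hua}. For tube type domains its solutions are the Poisson--Szeg\"o integrals, by a theorem of Johnson and Kor\'anyi \cite{JK}. For the other domains Berline and Vergne \cite{BV} characterized these integrals by a third order system, and asked what the solutions of the Hua system are. Bonami, Buraczewski, Damek, Hulanicki, Penney and Trojan \cite{B+} showed that they are pluriharmonic under an $H^2$ condition, which Buraczewski \cite{Bu} later removed. The authors of \cite{B+} proposed the problem of understanding invariant second order systems on symmetric domains in general. For bounded solutions of systems of type $(1,1)$ containing $\De$, it was solved by Benson, Buraczewski, Damek and Ratcliff \cite{BBDR}. We solve it here for all systems in the above sense and all solutions, and $X$ need not be Hermitian.

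We first describe the spaces which appear. Let $\Sigma$ be the restricted root system. Its simple roots $\a_1,\dots,\a_r$ are numbered as in Bourbaki, and $\omega_\a$ are the fundamental weights. We use the name $B_r$ only for $r\ge3$, and $D_r$ only for $r\geq4$. To a simple root $\a$ corresponds the minimal boundary $K\cdot\omega_\a$. Let $\sP_\a$ be the closure of the space of Poisson integrals of continuous functions on it. Closures are taken for locally uniform convergence, so that by \cite{K+} $\sP_\a$ consists of the Poisson integrals of hyperfunctions.

We say that $\a,\b$ are {\it twins} if they are the two ends of the diagram $A_r$, $r\ge 3$, or the two half-spin nodes of $D_r$ (any two outer nodes of $D_4$). In Iwasawa coordinates we then put
$$u(na\cdot o)=\<\omega_\a-\omega_\b,\log a\>.$$

Finally, let $X$ be the space of positive $p$-planes in $\R^{p,q}$, $3\le p\le q$, so that $\fp$ is the space of $p\times q$ matrices. Let $E_{p,q}$ be the system spanned by the quadratic forms $x\mapsto|xw|^2$, $w\in\R^q$. It says that $f$ is harmonic on each of the real hyperbolic spaces formed by the $p$-planes in a subspace of signature $(p,1)$. The isotropic $(p-1)$-planes containing a given isotropic $(p-2)$-plane form the Shilov boundary of the Lie ball of positive $2$-planes in $\R^{2,q-p+2}$. Consider the continuous functions on the manifold of all isotropic $(p-1)$-planes whose restriction to each of these Shilov boundaries has a pluriharmonic Poisson--Szeg\"o integral. We denote by $\sq$ the closure of the space of their Poisson integrals on $X$.

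\medskip
\noindent{\bf Main Theorem.} {\it Let $E\ne\R\De$ be a system on $X$. Then $\sh(E)$ is one of the following spaces:
\begin{enumerate}
\item the constants;
\item the pluriharmonic functions, $X$ being Hermitian;
\item $\sP_\a$, where $r\ge2$ and $\a$ is listed in Corollary A;
\item $\overline{\sP_\a+\sP_\b}+\C u$, where $\a,\b$ are twins;
\item $\sq$ if $p<q$, and $\sq+\C u$ if $p=q$; here $E=E_{p,q}$ after an isometry of $X$.
\end{enumerate}
All these spaces occur.}

\medskip
\noindent{\bf Corollary A.} {\it Let $r\ge2$ and let $Q\neq G$ be a parabolic subgroup. The Poisson integrals of hyperfunctions on $G/Q$ form the solution space of an invariant second order system if and only if $G/Q=K\cdot\omega_\a$, where
\begin{itemize}
\item $\Sigma=A_r$ and $\a$ is arbitrary; or
\item $\Sigma=B_r,C_r,BC_r,D_r$ and $\a=\a_1$, with $\fg\ne\fsp(r,q),\ \fsp(r,\C)$; or
\item $\Sigma=B_r,C_r,BC_r$ and $\a=\a_r$, with $\fg\neq\so(2r+1,\C)\ (r\ge3)$, $\so^*(4r+2)$, $\mathfrak e_{6(-14)}$; or
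\item $\Sigma=D_4$ and $\a=\a_3,\a_4$.
\end{itemize}}

\medskip
These statements call for some remarks. On an irreducible bounded symmetric domain of rank at least two the list consists of the constants, the pluriharmonic functions, $\sP_{\a_1}$, and the space $\sP_{\a_r}$ of Poisson--Szeg\"o integrals. The last one is missing for $\so^*(4r+2)$ and $\mathfrak e_{6(-14)}$, so the order of the Berline--Vergne system cannot be lowered there. When $\Sigma$ is exceptional, any equation added to $\De f=0$ leaves only the constants.

The classification is also local: every finite jet of a local solution is the jet of a global one (Corollary \ref{local}). This gives a statement about arbitrary manifolds.

\medskip
\noindent{\bf Corollary B.} {\it Suppose that a connected Riemannian manifold with irreducible restricted holonomy carries a nonconstant function whose Hessian lies in a proper parallel subbundle of the traceless symmetric tensors. Then it is locally K\"ahler, or it is locally symmetric of rank at least two with a classical restricted root system.}

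\medskip
Systems characterizing a {\it given} boundary have a long history. In general they have higher order and are used together with all the invariant differential operators; see Johnson \cite{J}, and Oshima and Shimeno \cite{OS}. Many instances of (3) are contained in some form in these papers and in \cite{JK}, \cite{BV}, \cite{KZ}. The new points are the completeness of the list, the negative half of Corollary A and, as far as we know, the cases (4) and (5). We do not treat systems with complex coefficients or systems without the Laplace equation.

The proof has two parts. We first find the solutions which are characters of the solvable group $NA$. This is a finite problem about the root system. We then pass to boundary components of rank one and two, as in \cite{KM}, \cite{JK} and \cite[Section 3]{B+}, and as in Oshima's method of induced equations (see \cite{OS}). Our distinction between free and tied roots is an elementary version of Oda's notion of a single-petaled $K$-type \cite{Od}.

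\section{Invariant systems}

\subsection{Preliminaries on symmetric spaces}
We use the standard notation $\fg=\fk\oplus\fp$, $\fa$, $\Sigma^+$, $W$, $\rho$, $M$, $N$, $\bar N$ of \cite{He}. The set of simple roots is $\Pi$, the multiplicity of a root $\d$ is $m_\d$, and $k_\d=m_\d+2m_{2\d}$. We identify $\fa$ with its dual, and symmetric tensors with quadratic forms. We have $\fp=\fa\oplus\bigoplus_{\d>0}\fp_\d$, and we put $\fp_{-\d}=\fp_\d$.

Classical root systems are written in the usual orthonormal basis $e_i$, and $m$ is the multiplicity of $e_i-e_j$. Thus $\rho_i-\rho_{i+1}=m$. In the types $B,C,BC,D$ we have $\rho_r=k/2$, where $k=m_{e_r}+2m_{2e_r}$.

For $\mu\in\fa_\C$ let $y^\mu(na\cdot o)=e^{\<\mu,\log a\>}$. At $o$ the function $\log y^\mu$ has gradient $\mu$ and Hessian $-\sum_{\d>0}\<\d,\mu\>\mathrm{Id}_{\fp_\d}$. For $D=(T,v)$ write $q=T|_\fa$ and $t_\d=\operatorname{tr}(T|_{\fp_\d})$. Then
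\begin{equation}\label{ind}
\gamma_D(\mu):=\<D,y^\mu\>=q(\mu)-\sum_{\d>0}t_\d\<\d,\mu\>+\<v,\mu\>.
\end{equation}
In particular $\gamma_\De(\mu)=\<\mu,\mu-2\rho\>$. The function $y^\mu$ is $E$-harmonic exactly when $\gamma_D(\mu)=0$ for all $D\in E$. We call these the {\it indicial equations} and denote their zero set by $Z$. We also put
$$\Theta=\{\a\in\Pi:\ k_\a\a\in Z\},\qquad R=\{T|_\fa:\ (T,v)\in E\}.$$
The space $R$ is a $W$-module.

Let $B=G/\bar P=K/M$, where $\bar P=MA\bar N$. For $\phi$ continuous on $B$, set
$$\phi_\mu(ka\bar n)=\phi(k)e^{\<\mu,\log a\>},\qquad P_\mu\phi(g\cdot o)=\int_K\phi_\mu(gk)\,dk.$$
The algebra $\DD$ of invariant differential operators acts on $P_\mu\phi$ by the same character as on $y^\mu$, and $P_0\phi$ is the Poisson integral. A function is {\it strongly harmonic} if all elements of $\DD$ without constant term annihilate it. By Helgason's theorem (\cite{He}, \cite{K+}), the $K$-finite strongly harmonic functions are the $P_0\phi$ with $\phi$ $K$-finite.

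The Poisson kernels of $K\cdot\omega_\a$ are the $K$-translates of $y^\mu$, where $\mu$ is the only nonzero multiple of $-w_0\omega_\a$ with $\gamma_\De(\mu)=0$, and $w_0$ is the longest element of $W$. Hence
\begin{equation}\label{kernel}
\sP_\a\subset\sh(E)\iff Z\text{ contains a positive multiple of }-w_0\omega_\a .
\end{equation}

\subsection{Spaces of rank one}
In this subsection $r=1$ and $\d$ is the simple root. We need the following facts about spherical harmonics of degree at most two \cite{JW}. The real $K$-modules $\R$, $\fp$ and $S^2_0\fp$ have no common constituent. If $m_{2\d}=0$, then $S^2_0\fp=\tau_0$ is irreducible. Otherwise it is the sum of two inequivalent irreducible modules $\tau_1,\tau_2$, and all forms in $\tau_1$ are scalar on $\R\d\oplus\fp_{2\d}$. For the complex ball, $\tau_1$ consists of the traceless Hermitian forms.

Each of these modules $\tau$ contains a form $T_\tau$ which is $1$ on $\R\d$ and is scalar on the blocks $\fp_\d$ and $\fp_{2\d}$. Its traces on these blocks, and the number $c=t_\d+2t_{2\d}$, are as follows:
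\begin{equation}\label{table}
\begin{array}{c|ccc}
 &t_\d&t_{2\d}&c\\ \hline
\tau_0&-1&0&-1\\
\tau_1&-1-m_{2\d}&m_{2\d}&m_{2\d}-1\\
\tau_2&0&-1&-2
\end{array}
\end{equation}

\begin{lem}\label{rankone}
Let $r=1$ and $E\neq\R\De$. Then $E$-harmonic functions are constant, unless $m_{2\d}=1$ and $E=\R\De+\tau_1$. In that case they are the pluriharmonic functions.
\end{lem}
\begin{proof}
The system contains $\fp$ or some $\tau$, and only the second case needs a proof. Let $\mathsf Q$ be the parallel orthogonal projection onto $\tau$, and let $a=|\mathsf Q(\xi\otimes\xi)|^2>0$ for a unit vector $\xi$. The operator $\operatorname{div}(\mathsf Q\nabla^2f)$ commutes with all isometries. The stabilizer of $\xi$ in the full isotropy group fixes only the line $\R\xi$, so the principal symbol is $a|\xi|^2\xi$. The geodesic symmetry excludes a remainder of order two. Therefore
\begin{equation}\label{bochner}
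\operatorname{div}(\mathsf Q\nabla^2f)=a\nabla\De f+b\nabla f
\end{equation}
for a constant $b$.

The Hessian of $y^{c\d}$ is scalar on the three blocks, and by (\ref{ind}) it is orthogonal to $T_\tau$. So $\mathsf Q\nabla^2y^{c\d}=0$, and (\ref{bochner}) gives $b=-ac(c-k_\d)|\d|^2$. Since $c<k_\d$, we have $b\ne0$ unless $c=0$, which is the stated exception. If $b\neq 0$, (\ref{bochner}) gives $\nabla f=0$ for every $E$-harmonic $f$.
\end{proof}

From now on $r\geq2$.

\subsection{Free and tied roots}
For a root $\d$, let $G_\d$ be the connected subgroup generated by $\fg_{\pm\d}$, and let $K_\d=G_\d\cap K$. The orbit $X_\d=G_\d\cdot o$ is a space of rank one with tangent space $\fp^\d=\R\d\oplus\fp_\d\oplus\fp_{2\d}$. We say that $\d$ is {\it free} if every symbol of $E$ is scalar on $\fp^\d$, and {\it tied} otherwise. This depends only on the length of $\d$. For a free root,
\begin{equation}\label{free}
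t_\d=m_\d\,q(\d)/|\d|^2 .
\end{equation}

\begin{lem}\label{tied}
Let $\d$ be tied. There is $D_\d\in E$ such that $q=\<\d,\cdot\>^2$, $v\perp\fa$, and
\begin{itemize}
\item[(i)] $t_\d+2t_{2\d}=c|\d|^2$, where $c=-1$ if $2\d\notin\Sigma$, $c=m_{2\d}-1$ if $2\d$ is free, and $c=-2$ if $2\d$ is tied;
\item[(ii)] if a root $\eta$ is not proportional to $\d$, then $t_\eta=t_{s_\d\eta}$ and $\sum_jt_{\eta+j\d}=0$.
\end{itemize}
\end{lem}
\begin{proof}
The restrictions of the symbols to $\fp^\d$ contain the module $\tau=\tau_0$, $\tau_1$ or $\tau_2$, in the three respective cases. Choose a $K_\d$-submodule $F\subset E$ which is mapped isomorphically onto $\tau$, and let $D_\d\in F$ correspond to $|\d|^2T_\tau$.

Every equivariant map from $F$ to a trivial module or to $\fp^\d$ is zero. Let $\d^\perp$ be the orthogonal complement of $\d$ in $\fa$. We apply this remark to the restrictions of $T$ to $\d^\perp\times\d^\perp$ and $\d^\perp\times\fp^\d$, to the components of $v$ in $\d^\perp$ and $\fp^\d$, and to the trace of $T$ on $\bigoplus_j\fp_{\eta+j\d}$. It remains to note that a representative of $s_\d$ in $K_\d$ fixes $T_\tau$, and hence fixes $D_\d$.
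\end{proof}

\begin{cor}\label{cons}
{\rm(i)} A root shorter than a tied root is tied.

{\rm(ii)} If $E=\R\De\oplus E'$, where $E'$ is $K$-invariant and all its symbols vanish at some $\omega\in\fa\setminus\{0\}$, then all roots are free.
\end{cor}
\begin{proof}
(i) Let $\d$ be tied and let $\eta$ be shorter and not orthogonal to $\d$. The case $\eta=\pm\d/2$ is clear. Otherwise the $\d$-string of $\eta$ is $\{\eta,s_\d\eta\}$. For $D_\d$ we get $t_\eta=0$ and $q(\eta)\ne0$, so (\ref{free}) fails.

(ii) The element $D_\d$ constructed above would lie in $E'$, but $\<\d,\cdot\>^2$ does not vanish on $W\omega$.
\end{proof}

\begin{lem}\label{nontriv}
If some symbol of $E$ is not scalar, then $R\ne\R|x|^2$.
\end{lem}
\begin{proof}
Suppose $R=\R|x|^2$ and let $T$ be a symbol. The function $k\mapsto T(kx)$ on $K$ does not depend on the unit vector $x\in\fa$. Taking $x\perp\d$, we see that it is right invariant under $K_\d$. These groups generate $K$, so $T$ is scalar.
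\end{proof}

\subsection{Induction procedure}
For $I\subset\Pi$ let $G_I$ be generated by the $G_\a$, $\a\in I$. Put $K_I=G_I\cap K$, $X_I=G_I\cdot o$ and $A_I=\exp I^\perp$, and let $N_I\subset N$ correspond to the positive roots outside the span of $I$. The horospherical projection is
$$\pi_I(nal\cdot o)=l\cdot o,\qquad n\in N_I,\ a\in A_I,\ l\in G_I .$$
A function $h\circ\pi_I$ is $E$-harmonic if and only if $h$ solves the system $E_I$ on $X_I$ formed by the functionals $h\mapsto\<D,h\circ\pi_I\>$. The symbols of $E_I$ are the restrictions of those of $E$, and $E_I$ contains the Laplacian of $X_I$.

Fix $H\in I^\perp$ on which the other simple roots are positive, and put $a_t=\exp(-tH)$. The next lemma is a standard form of Fatou's theorem.

\begin{lem}\label{fatou}
There is a function $c_I$, holomorphic near $0$, with $c_I(0)=1$, such that
$$\lim_{t\to\infty}e^{t\<\mu,H\>}P_\mu\phi(ga_tnal\cdot o)=c_I(\mu)\,e^{\<\mu,\log a\>}\int_{K_I}\phi_\mu(glk)\,dk,$$
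locally uniformly in $g,n,a,l$ and in $\mu$ near $0$.
\end{lem}
\begin{proof}
Let $\nu$ be the $K$-invariant probability measure of $B$, transferred to the open cell $N$. Then
$$e^{t\<\mu,H\>}P_\mu\phi(ga_t\cdot o)=\int_N\phi_\mu(ga_tn'a_t^{-1})\,1_\mu(n')^{-1}\,d\nu(n').$$
The integrand is at most $C(1+|n'|)^{C|\mu|}$, which is integrable for small $\mu$. The element $a_tn'a_t^{-1}$ tends to the component of $n'$ in $G_I$. So the limit is a continuous linear functional of the restriction of $\phi_\mu(g\,\cdot)$ to $K_I$. It is $K_I$-invariant, since $a_t$ commutes with $K_I$, and hence it is a multiple of the mean. Finally, $a_tnal=(a_tna_t^{-1})ala_t$, and $a_tna_t^{-1}$ tends to the identity.
\end{proof}

The sets $gG_\a\bar P\subset B$ are called {\it $\a$-fibres}. A function on $B$ comes from $K\cdot\omega_\a$ exactly when it is constant on the $\d$-fibres for all simple $\d\ne\a$.

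\begin{cor}\label{fibre}
If $\a\in\Theta$, then $E_\a$ is spanned by the Laplacian of $X_\a$. If $P_0\phi$ is $E$-harmonic, then
$$h_{I,g}(l\cdot o)=\int_{K_I}\phi(glk)\,dk$$
is $E_I$-harmonic for all $I$ and $g$. For $\a\notin\Theta$, the function $\phi$ is constant on the $\a$-fibres, unless $m_{2\a}=1$, $\a$ is tied and $2\a$ is free. In that case all $h_{\a,g}$ are pluriharmonic.
\end{cor}
\begin{proof}
The space $\sh(E)$ is closed and invariant, so it contains $h_{I,g}\circ\pi_I$ by Lemma \ref{fatou}. The function $y^{k_\a\a}$ is the pull-back of a Poisson kernel of $X_\a$. The other assertions now follow from Lemma \ref{rankone} applied to $E_\a$.
\end{proof}

\section{The indicial equations}

If $E$ contains a nonzero operator of order one, its solutions are constant. In Sections 3--6 we assume that this is not so and that $E\ne\R\De$. The goal of this section is the following theorem.

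\begin{thm}\label{indicial}
The forms in $R$ have no common zero in $\fa_\C\setminus\{0\}$, we have $Z\subset\rho-W\rho$, and one of the following holds.
\begin{itemize}
\item[(a)] $\Theta=\emptyset$.
\item[(b)] $\Theta=\{\a\}$, all roots are free, and $\sP_\a\subset\sh(E)$.
\item[(c)] $\Theta=\{\a,\b\}$ is a pair of twins, all roots are free, and $\sh(E)$ contains $\sP_\a$, $\sP_\b$ and $u$. The $W$-module $R$ is generated by $|x|^2$ and $\<\a,x\>\<\b,x\>$.
\item[(d)] $\Theta=\{\a_r\}$ and $X$ is Hermitian of tube type.
\item[(e)] $\Theta=\{\a_{r-1}\}$ and $\fg=\so(r,q)$ with $3\le r<q$.
\end{itemize}
In {\rm(d)} and {\rm(e)}, $Z$ contains no nonzero dominant weight. The point $0$ is a simple zero of the indicial equations, except in {\rm(c)}, where its multiplicity is two.
\end{thm}

One triangular system will appear several times. For $m>0$ and $\kappa\in\R$ it reads
\begin{equation}\label{cube}
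\mu_i\bigl(\mu_i-\kappa-m(n-i)\bigr)=m\sum_{j<i}\mu_j,\qquad i=1,\dots,n .
\end{equation}

\begin{lem}\label{cubelem}
The solutions of {\rm(\ref{cube})} are indexed by subsets $S\subset\{1,\dots,n\}$. If $b_i=\#\{j\in S:j<i\}$, they are
$$\mu_i=-mb_i\quad(i\notin S),\qquad \mu_i=\kappa+m(n-i+b_i)\quad(i\in S).$$
With $\rho'_i=\kappa/2+m(n-i)$, the vector $\rho'-\mu$ is a signed permutation of $\rho'$. The vector $m(e_i-e_{i+1})$ is a solution if and only if $\kappa=-m(n-i-1)$.

If the equation $\sum\mu_i=0$ is added, then $0$ is a simple zero. Any other solution has $0<|S|<n$ and $\kappa=-m(|S|-1)$, and $\rho'-\mu$ is then a permutation of $\rho'$.
\end{lem}
\begin{proof}
Suppose that $\sum_{j<i}\mu_j=b_i(\kappa+m(n-i+b_i))$. Then the two values displayed are the roots of the $i$-th equation, and either choice gives the same formula for $i+1$. By induction we obtain all solutions, and $\sum\mu_i=b(\kappa+m(b-1))$ with $b=|S|$.

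We have $\rho'_i-\mu_i=\rho'_{i-b_i}$ for $i\notin S$, and $\rho'_i-\mu_i=-\rho'_{n-b_i}$ for $i\in S$. If $\kappa=-m(b-1)$, the last $b$ coordinates of $\rho'$ are symmetric about $0$, so this is a permutation. If moreover $b=n$, then $\mu=0$.

The linear parts of (\ref{cube}) form a triangular system. Its kernel is zero or is spanned by a vector $(0,\dots,0,1,\dots,1)$, whose sum is not zero. The assertion about $m(e_i-e_{i+1})$ follows by substitution.
\end{proof}

\noindent{\sl Proof of Theorem \ref{indicial}.} In Steps 1 and 2 all roots are free. By (\ref{free}), $\gamma_D$ then depends only on $q$ and on the projection $v_0$ of $v$ to $\fa$. If some $D$ has $q=0$ and $v_0\ne0$, its $W$-translates give all linear forms. Then $Z=\{0\}$ is a simple zero and (a) holds.

Otherwise $v_0$ is an equivariant linear function of $q$. The $W$-module $S^2\fa$ is multiplicity free, and it contains a copy of $\fa$ only in type $A$. Thus the indicial equations are the union of the equations attached to the irreducible components of $R$. By Lemma \ref{nontriv} at least one component is nontrivial. We examine each of them together with $\gamma_\De=0$.

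\medskip
\noindent{\sl Step 1: all roots are free and $\Sigma$ is classical.}

(i) {\it Type $A_{n-1}$, forms $x_i^2$.} Here $\<v_0,\mu\>=s\mu_i$ for a real constant $s$. Using $\sum\mu_i=0$, we find that (\ref{ind}) becomes (\ref{cube}) with $\kappa=m(1-n/2)-s$. By Lemma \ref{cubelem}, $Z\subset\rho-W\rho$ and $0$ is simple. The set $\Theta$ is $\{\a_i\}$ if $\kappa=-m(n-i-1)$, and it is empty for all other $\kappa$. In the first case $S=\{1,\dots,n-i\}$ gives a positive multiple of $\omega_{n-i}=-w_0\omega_i$.

(ii) {\it Type $A_{n-1}$, $n\ge4$, forms $(x_a-x_b)(x_c-x_d)$ with distinct indices.} For $i<j$ the form $x_ix_j$ contributes $\mu_i\mu_j+\frac m2(\mu_i-\mu_j)$. So the equations are
$$(\mu_a-\mu_b)(\mu_c-\mu_d)=0,\qquad(\mu_b-\mu_c)(\mu_a-\mu_d-m)=0,\qquad a<b<c<d .$$
Put $d_i=\mu_i-\mu_{i+1}$. Then $d_id_j=0$ for $|i-j|\ge2$, and $d_i(\sum_l d_l-m)=0$ for $1<i<n-1$. Hence there is $j$ such that $d_i=0$ for $i\ne j-1,j$, and $d_{j-1}+d_j=m$ if $1<j<n$. This means that the coordinates of $\rho-\mu$ other than the $j$-th form a progression of step $m$. The equation $\gamma_\De=0$ is quadratic in the position of the remaining coordinate, and its two roots prolong the progression at either end. So $Z\subset\rho-W\rho$.

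We have $\Theta=\{\a_1,\a_{n-1}\}$, and $Z$ contains positive multiples of $\omega_1$ and $\omega_{n-1}$. Near $0$ the inner $d_i$ vanish, $d_1d_{n-1}=0$, and the linear part of $\gamma_\De$ is a nonzero multiple of $d_1+d_{n-1}$. So the multiplicity is two. All linear parts vanish at $\omega_1-\omega_{n-1}$, which says that $u$ is a solution.

(iii) {\it Types $B,C,BC,D$, forms $x_i^2$.} We obtain (\ref{cube}) with $n=r$ and $\kappa=k$, so $Z\subset\rho-W\rho$. The set $S=\{1,\dots,r\}$ gives a positive multiple of $\omega_r$. If $k>0$, then $0$ is simple and $\Theta=\{\a_r\}$. In type $D$ we have $k=0$ and $\Theta=\{\a_{r-1},\a_r\}$, and $S=\{1,\dots,r-1\}$ gives a positive multiple of $\omega_{r-1}$. Near $0$ the equations then reduce to $\mu_1=\dots=\mu_{r-1}=\mu_r^2=0$. So the multiplicity is two and $u$ is a solution.

(iv) {\it Types $B,C,BC,D$, forms $x_ix_j$.} The equations are $\mu_j(\mu_i-m)=0$ for $i<j$. Thus $\mu=(m,\dots,m,*,0,\dots,0)$, and $\rho-\mu$ has the coordinates $\rho_2,\dots,\rho_r$ and one more. By $\gamma_\De=0$ that one is $\pm\rho_1$. The zero $0$ is simple, $\Theta=\{\a_1\}$, and $Z$ contains a positive multiple of $\omega_1$.

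These are all the components, except that for $D_4$ the module (iv) splits into the two images of the traceless part of (iii) under triality. In each case the common zeros of the forms are complex multiples of real vectors, and so $|x|^2$ excludes them.

If $R$ has a single nontrivial component, which is (ii), or (iii) in type $D$ up to triality, we get (c) by (\ref{kernel}). In all other cases $0$ is simple and $\Theta$, the intersection of the sets found above, has at most one element. We then get (a) or (b).

\medskip
\noindent{\sl Step 2: all roots are free and $\Sigma$ is exceptional.}
Now $S^2_0\fa$ is irreducible, so $R=S^2\fa$. Modulo the indicial equations,
$$\mu\otimes\mu\equiv\sum_{\d>0}m_\d\<\d,\mu\>\,\frac{\d\otimes\d}{|\d|^2}.$$
We reduce $\<\mu,\mu\>\mu$ to a linear expression in two ways. First, it is congruent to $(\mu\otimes\mu)2\rho$. Second, it equals $(\mu\otimes\mu)\mu\equiv\sum_{\eta>0} m_\eta\<\eta,\mu\>^2\eta/|\eta|^2$, and we reduce $\<\eta,\mu\>^2$ once more. The difference gives
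$$0\equiv\sum_{\d,\eta>0}m_\d m_\eta\<\d,\eta\>\frac{\<\d,\mu\>}{|\d|^2}\Bigl(\d-\frac{\<\d,\eta\>}{|\eta|^2}\eta\Bigr)=\sum_{\{\d,\eta\}}m_\d m_\eta\<\d,\eta\>\sin^2\theta_{\d\eta}\;\mathrm{pr}_{\d\eta}(\mu).$$
Here $\theta_{\d\eta}$ is the angle between the two positive roots, and $\mathrm{pr}_{\d\eta}$ is the projection onto their plane.

Group the terms by planes. The coefficient of a plane is $0$ for $A_1\times A_1$. It is positive for $A_2$, $B_2$ and $G_2$, since there the pairs at an acute angle $\theta$ outnumber the pairs of the same lengths at the angle $\pi-\theta$. It does not depend on the positive system. So the sum commutes with $W$ and is a positive multiple of $\mu$. Hence $Z=\{0\}$ is a simple zero.

\medskip
\noindent{\sl Step 3: some root is tied.}
By Lemma \ref{tied}, $R$ contains $\<\d,\cdot\>^2$ for a whole orbit of roots, and these forms have no common nonzero zero. By Corollary \ref{cons}(i) we have the following cases. In each of them Lemma \ref{tied} and (\ref{free}) determine the polynomials $\gamma_{D_\d}$ which we use.

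(i) {\it All roots are tied.} Let $\a$ be simple. A string not proportional to $\a$ which meets $\Sigma^+$ lies in $\Sigma^+$, and $\sum t_\eta\eta=0$ along it. So $D_\a$ gives $\<\a,\mu\>(\<\a,\mu\>-c|\a|^2)=0$, with $c<0$. Thus $\mu$ is real and $\<\mu,\rho\>\le0$, and $\gamma_\De=0$ forces $\mu=0$. This zero is simple.

(ii) {\it Type $C$ or $BC$, with $e_i\pm e_j$ tied and $2e_i$ free.} Let $l=m_{2e_i}$ and $i<j$. For $\d=e_i\mp e_j$ the nonzero traces of $D_\d$ are $t_\d=-2$, $t_{2e_i}=t_{2e_j}=l$ and $t_{e_i\pm e_j}=-2l$. The first equation and the difference of the two are
$$(\mu_i-\mu_j)(\mu_i-\mu_j+2)=0,\qquad \mu_j(\mu_i+1-l)=0 .$$
Together with $\sum\mu_i(\mu_i-2\rho_i)=0$, they show that $0$ is simple. If $\mu_r=0$, then all $\mu_i\le0$, and so $\mu=0$. If $\mu_r\neq0$, then $\mu_i=l-1$ for $i<r$, and $\mu_r=l\pm1$. In that case $0\le\mu_i\le2l\le2\rho_i$ for all $i$, so we must have $\mu_r=2\rho_r=2l+m_{e_r}$. This forces $l=1$, $m_{e_r}=0$ and $\mu=2e_r$. We are in case (a) or (d).

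(iii) {\it Type $B$ or $BC$, with only the $\pm e_j$ tied.} For $D_{e_j}$ and $i\neq j$ we have $t_{e_i\pm e_j}=m/2$ and $t_{e_i}=-m$. Hence
\begin{equation}\label{short}
\mu_j(\mu_j-c)+m\sum_{i>j}(\mu_i-\mu_j)=0,\qquad j=1,\dots,r,
\end{equation}
where $c=-1$ in type $B$ and $0\le c<k$ in type $BC$. The sum of these equations minus $\gamma_\De$ is $(k-c+m(r-1))\sum\mu_j$. So $\sum\mu_j=0$, and (\ref{short}) becomes (\ref{cube}) with $\kappa=c+m$.

By Lemma \ref{cubelem}, $0$ is simple and $Z\subset\rho-W\rho$. A nonzero solution requires $c=-m|S|$, that is, $c=-1$ and $m=|S|=1$. Then $\fg=\so(r,q)$, $\mu_r=-1$ and $\Theta\subset\{\a_{r-1}\}$. We are in case (a) or (e).

(iv) {\it Type $F_4$, with only the short roots tied.} The positive short roots fall into three orthonormal bases. Each of them forms a system $B_4$ together with the long roots. Let $m$ and $m'$ be the long and short multiplicities. Order each basis by decreasing height. The coordinates of $\mu$ in it satisfy (\ref{short}) with $c=-1$.

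Let $\sigma_1,\sigma_2,\sigma_3$ be the sums of the coordinates in the three bases. Subtracting $\gamma_\De$ as above, we get $(1+3m)\sigma_i+m'(\sigma_1+\sigma_2+\sigma_3)=0$, so each $\sigma_i$ vanishes. As in (iii), $0$ is simple, and a nonzero solution has last coordinate $-1$ in each basis. The three last vectors are $\a_3$, $\a_4$ and $\a_3+\a_4$, so this is impossible.

(v) {\it Type $G_2$, with only the short roots tied.} Let $\a$ be the short simple root, with $|\a|=1$, and $\b$ the long one. Let $m$ be the common multiplicity. For $\d$ short, $D_\d$ has $t_\d=-1$, $t_\eta=3m/4$ on the two long positive roots not orthogonal to $\d$, and $t_\eta=-3m/4$ on the two other short ones. The sum of the three polynomials minus $\frac32\gamma_\De$ is a nonzero multiple of $\<2\a+\b,\mu\>$. So $\mu\in\C\b$, and then $\mu=0$ or $\mu=m\b$. But $D_\a$ gives $\<\a,\mu\>(\<\a,\mu\>+1)=0$, while $\<\a,m\b\>=-3m/2$. Hence $Z=\{0\}$ is a simple zero. \qed

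\section{Poisson integrals}

We now show that the solutions are Poisson integrals, up to the function $u$. Let $\sh_0(E)$ be the space of strongly harmonic elements of $\sh(E)$. Its $K$-finite elements are dense in it and have the form $P_0\phi$.

\begin{thm}\label{poisson}
In case {\rm(c)} we have $\sh(E)=\sh_0(E)\oplus\C u$. In the other cases $\sh(E)=\sh_0(E)$.
\end{thm}
\begin{proof}
Let $U$ be the enveloping algebra of $\fg_\C$, and let $\sd=U/U\fk$ be the module of distributions supported at $o$. Put $\sj=UE\subset\sd$. An analytic function is $E$-harmonic if and only if $\sj$ annihilates it. The $K$-invariant part $\si$ of $\sj$ is an ideal of $\DD=\sd^K$, and it annihilates $\sh(E)$.

The map $D\mapsto\gamma_D$ identifies $\sd/\fn\sd$ with the polynomials in $\mu$. Since $\sj=U(\fn)U(\fa)E$, it takes $\sj$ onto the ideal generated by the indicial equations. By Harish-Chandra's theorem it identifies $\DD$ with the $W$-invariant polynomials in $\rho-\mu$.

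\smallskip
\noindent{\sl Step 1: $\DD/\si$ is a finite dimensional local algebra.}
The common zeros of the symbols in $\fp_\C$ form a closed $K_\C$-invariant set which meets $\fa_\C$ only at $0$. The closure of every orbit meets $\fa_\C$ \cite{KR}. So all invariant polynomials without constant term vanish on this set. By the Nullstellensatz and averaging over $K$, a power of each homogeneous one is the symbol of an element of $\si$. Hence $\DD/\si$ has finite dimension.

Let $\mathfrak m\supset\si$ be a maximal ideal of $\DD$. The module $V=\sd/(\sj+\sd\mathfrak m)$ is finitely generated and admissible, and $V^K\neq0$. By Casselman's theorem \cite{CM}, $V/\fn V\ne0$. So $\gamma(\mathfrak m)$ vanishes at a point of $Z\subset\rho-W\rho$. Therefore $\mathfrak m$ is the ideal of operators without constant term.

\smallskip
\noindent{\sl Step 2: $\dim\DD/\si$ is at most the multiplicity of $0$ in $Z$.}
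As $\rho$ is regular, the dual of $\DD/\si$ is a space $\Lambda$ of distributions supported at $\mu=0$, stable under multiplication by holomorphic germs. For $\lambda\in\Lambda$ the function $\lambda(P_\mu1)$ is $K$-invariant and is annihilated by $\si$. By averaging it is annihilated by $\sj$, so it is $E$-harmonic.

Take $I=\emptyset$, replace $\lambda$ by $e^{t\<\mu,H\>}c_I(\mu)^{-1}\lambda$, translate by $a_t$ and let $t\to\infty$. By Lemma \ref{fatou}, $\lambda(y^\mu)$ is $E$-harmonic. So $\lambda$ annihilates $\gamma(\sj)$, which proves the claim. The theorem follows in all cases except (c).

\smallskip
\noindent{\sl Step 3: case {\rm(c)}.}
Put $\xi=\omega_\a-\omega_\b$, and choose $\varepsilon\in\DD$ with $\gamma_\varepsilon(0)=0$ and $\partial_\xi\gamma_\varepsilon(0)=1$. Then $\varepsilon u=1$, and by Step 2 we have $\DD/\si=\C[\varepsilon]/(\varepsilon^2)$. Since $\fg$ is classical, $\varepsilon$ comes from the centre of $U$ \cite{He2}, and so it preserves $\sh(E)$. It is enough to show that $\varepsilon f$ is constant for every $K$-finite $f\in\sh(E)$.

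Write $\varepsilon f=P_0\phi$. Then $f-\partial_\xi P_\mu\phi|_{\mu=0}$ is strongly harmonic, and equals some $P_0\psi$. Take $I=\{\a\}$. The functions
$$f(ga_tx)+t\<\xi,H\>P_0\phi(ga_tx)=\partial_\xi\bigl[e^{t\<\mu,H\>}P_\mu\phi(ga_tx)\bigr]_{\mu=0}+P_0\psi(ga_tx)$$
are $E$-harmonic in $x$. By Lemma \ref{fatou} they converge to
$$F=\ell\cdot(h\circ\pi_\a)+h_1\circ\pi_\a .$$
Here $h=h_{\a,g}$ is built from $\phi$, $h_1$ is smooth, and $\ell(nal\cdot o)=\<\xi,\log a\>$. Let $\xi'$ be the component of $\xi$ orthogonal to $\a$. For $D\in E$,
$$0=\<D,F\>=2T(\xi',\nabla h(o))+h(o)\<D,\ell\>+\<D,h_1\circ\pi_\a\>.$$
As functions of $D$, the last two terms are $K_\a$-invariant, because $\ell$ is $K_\a$-invariant and $E_\a$ is spanned by the Laplacian. The first term has mean zero over $K_\a$. So it vanishes.

The vectors $z\in\fp^\a$ with $T(\xi',z)=0$ for all symbols $T$ form a $K_\a$-invariant subspace. It does not contain $\a$, since $\<\a,x\>\<\b,x\>\in R$, $\a\perp\b$ and $\<\xi',\b\>\ne0$. So it is zero, and $\nabla h(o)=0$ for every $g$. Thus $\phi$ is constant on the $\a$-fibres, and likewise on the $\b$-fibres. By Corollary \ref{fibre} it is constant on the other fibres too. Hence it is constant.
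\end{proof}

\begin{cor}\label{local}
The annihilator of $\sh(E)$ in $\sd$ is $\sj$. Hence every finite jet of a local $E$-harmonic function is the jet of a global one.
\end{cor}
\begin{proof}
By Step 1, $\sd/\sj$ is a finitely generated admissible module. Each of its $K$-finite linear functionals is therefore the Taylor series at $o$ of a matrix coefficient, which is an analytic function on $X$ \cite{CM}.
\end{proof}

Theorem \ref{poisson} and Corollary \ref{fibre} give $\sh(E)=\sP_\a$ in case (b). In case (a) they give $\sh(E)=\C$, unless $m_{2\a}=1$ for some $\a$, that is, unless $X$ is Hermitian and not of tube type. We turn to case (c).

\begin{prop}\label{twin}
In case {\rm(c)}, let $I=\{\a,\b\}$. If $E_I$ contains $\fp^\a\otimes\fp^\b$, then $\sh_0(E)=\overline{\sP_\a+\sP_\b}$. This condition always holds when $\fg$ is not of the form $\so(p,p)$.
\end{prop}
\begin{proof}
The space $X_I=X_\a\times X_\b$ is a product of real hyperbolic spaces. The $K_I$-types of $\fp^\a\otimes\fp^\b$ occur nowhere else in order at most two. Since $\<\a,x\>\<\b,x\>\in R$, the system $E_I$ contains a nonzero submodule of $\fp^\a\otimes\fp^\b$. This module is irreducible if $m\ge2$. For $\mathfrak{sl}(n,\R)$, $n\ge5$, it has two components, and $\mathrm{diag}(-1,1,-1,1,\dots,1)\in M$ exchanges them. Only the algebras $\so(p,p)$, $p\geq3$, remain.

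Now assume the condition, and let $P_0\phi\in\sh_0(E)$. The mixed Hessian of $h_{I,g}$ vanishes. So on each set $gG_I\bar P$, which is a product of two spheres, $\phi$ is a sum of functions of one factor. Also, $\phi$ is constant on the $\d$-fibres for $\d\notin I$.

Regard $B$ as the set of chambers of the Tits building. To a gallery assign the sum of the increments of $\phi$ over its steps of type $\a$. This sum vanishes for a closed gallery in a residue of rank two. For type $\{\a,\b\}$ this is the splitting just found. For any other type $\{\a,\d\}$ it is the total increment of $\phi$, and for the remaining types it is empty.

Buildings are simply $2$-connected \cite[Theorem 4.3]{Ro}, so the sum vanishes for every closed gallery. Summing from a fixed chamber thus defines a function $\phi_\a$ on $B$. It is continuous, because the possibly stammering galleries of a fixed reduced type for $w_0$ form a compact space which maps onto $B$. The function $\phi_\a$ comes from $K\cdot\omega_\a$, and $\phi-\phi_\a$ comes from $K\cdot\omega_\b$.
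\end{proof}

\section{The proof of pluriharmonicity}

In this section $X$ is a bounded symmetric domain with complex structure $J$, and $o=0$. We refer to \cite{FK} and \cite{Lo} for its geometry.

\begin{thm}\label{pluri}
In cases {\rm(a)} and {\rm(d)}, $\sh(E)$ consists either of the constants or of all pluriharmonic functions.
\end{thm}
\begin{proof}
Suppose that $\sh(E)\ne\C$. By Corollary \ref{fibre}, if $f=P_0\phi\in\sh(E)$, then $\phi$ is a function on the Shilov boundary $\mathcal S=K\cdot\omega_r$. Let $b$ be the base point of $\mathcal S$.

\smallskip
\noindent{\sl Step 1: $E$ is of type $(1,1)$.}
The centre of $K$ splits $E$ into a first order part, which is zero, a Hermitian part, and a part $E'$ whose symbols satisfy $T(Jx)=-T(x)$. Suppose that $E'\ne0$, and consider the system $\R\De+E'$.

If $2e_r$ is tied for this system, then its set $\Theta$ is empty by Step 3(i) of Section 3. If $2e_r$ is free, the symbols of $E'$ are scalar on the complex line $\fp^{2e_r}$, and hence vanish on it. Then all roots are free by Corollary \ref{cons}(ii), and $\Theta=\{\a_1\}$ by Step 1(iv) of Section 3. In both cases Corollary \ref{fibre} shows that $\phi$ is constant on the $\a_r$-fibres too. So $\sh(E)=\C$, a contradiction.

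It follows that $\sh(E)$ contains all pluriharmonic functions. We prove the converse.

\smallskip
\noindent{\sl Step 2: domains of tube type.}
We are in case (d). The Levi form at $0$ of the Poisson--Szeg\"o kernel with pole $\zeta$ is a multiple of the traceless part of $|(z|\zeta)|^2$. These forms span a $K$-module $\tau$, dual to the space of restrictions of Hermitian forms to $\mathcal S$, modulo constants.

Each irreducible summand of this space of restrictions contains a nonzero function invariant under the stabilizer of $b$. By the spectral theorem, such a function is determined by its values on the torus $\{\sum z_jc_j:|z_j|=1\}$, where $c_1,\dots,c_r$ is a Jordan frame, and it is symmetric in the $z_j$. So it is a combination of $1$ and $|\sum z_j|^2$. Hence $\tau$ is irreducible.

The system $E$ does not annihilate $\tau$, because $\sP_{\a_r}\not\subset\sh(E)$ by (\ref{kernel}). The Levi forms at $0$ of $E$-harmonic functions thus form a proper submodule of $\tau$, and so they vanish. By invariance they vanish at every point.

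\smallskip
\noindent{\sl Step 3: domains not of tube type.}
Let $\mathbb T_i=K_{2e_i}$ and $\mathbb T=\mathbb T_1\cdots\mathbb T_r$. The function $h_{\a_r,g}$ is pluriharmonic on the ball $X_{e_r}$, and hence harmonic on the disc $X_{2e_r}$. Therefore
$$\int_{\mathbb T_i}\phi(gtb)\,dt=\int_{K_{e_i}}\phi(gkb)\,dk$$
for $i=r$ and all $g$. The permutations in $W$ fix $b$, so this holds for all $i$. The group $G_{e_i}$ commutes with $\mathbb T_j$ for $j\ne i$. It follows that
$$A(g)=\int_{\mathbb T}\phi(gtb)\,dt$$
is right invariant under each $K_{e_i}$, and so under the closed subgroup $K'$ which they generate.

The tangent space of $\mathcal S$ at $b$ is the sum of the root spaces $\fg_{e_i}$ and $\fg_{e_i+e_j}=[\fg_{e_i},\fg_{e_j}]$, $i\le j$. So the orbit $K'b$ is open, and $K'$ is transitive on $\mathcal S$. Averaging $A(gk)$ over $K'$, we get $A(g)=f(g\cdot o)$. Replacing $g$ by $gl$ with $l\in G_{2e_r}$, we see that $f$ is harmonic on each disc $gX_{2e_r}$.

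Thus the Levi form of $f\circ g$ at $0$ vanishes on the cone of elements of rank one. This cone is a connected complex manifold which spans the tangent space. By polarization the Levi form is zero.
\end{proof}

\section{Real Grassmannians}

It remains to treat $\fg=\so(p,q)$, $3\le p\le q$, in cases (c) and (e). We take for $\fa$ the diagonal $p\times q$ matrices. If $p=q$, we may assume after an isometry that the twins are $e_{p-1}\pm e_p$, so that $R$ consists of the diagonal forms. We have
$$S^2\fp=\R\oplus\mathcal A\oplus\mathcal B\oplus(S^2_0\R^p\otimes S^2_0\R^q)\oplus(\Lambda^2\R^p\otimes\Lambda^2\R^q).$$
Here $\mathcal A=S^2_0\R^p$ and $\mathcal B=S^2_0\R^q$ are spanned by the entries of the traceless parts of $xx^t$ and $x^tx$. The five summands have no common constituent, and the first four are irreducible.

The fourth summand contains $x_{11}x_{22}+x_{12}x_{21}$, which ties the longest roots. The forms in the fifth vanish at $e_1$. A nonzero submodule of it would put nondiagonal forms in $R$, and for $p<q$ it would give $\Theta\subset\{\a_1\}$. For $p<q$ the module $\mathcal A$, which vanishes at $\omega_p$, would give $\Theta\subset\{\a_p\}$. Neither $\mathcal A$ nor $\mathcal B$ is isomorphic to $\fp$, so there are no first order terms.

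If $p=q$ and $E=\R\De+\mathcal A+\mathcal B$, then Proposition \ref{twin} applies. Indeed, for $2\times2$ matrices the traceless parts of $xx^t$ and $x^tx$ together span $\fp^\a\otimes\fp^\b$. Otherwise, after a transposition if $p=q$, we have $E=\R\De+\mathcal B=E_{p,q}$.

The system $E_{p,q}$ does fall under (c) or (e). By (\ref{ind}), the form $|xw|^2$ has the indicial polynomial
$$\sum_{j\le p}w_j^2\Bigl(\mu_j^2-(p-j)\mu_j-\sum_{i<j}\mu_i\Bigr)-\sum_{j>p}w_j^2\sum_i\mu_i ,$$
which vanishes at $e_{p-1}-e_p$, and also at $e_{p-1}+e_p$ when $p=q$.

\begin{prop}
We have $\sh_0(E_{p,q})=\sq$.
\end{prop}
\begin{proof}
Let $P_0\phi\in\sh_0(E_{p,q})$. By Corollary \ref{fibre}, $\phi$ is a function on the manifold $\mathcal Y$ of isotropic $(p-1)$-planes. Let $I$ consist of the two simple roots in the span of $e_{p-1}$ and $e_p$. Then $X_I$ is the Lie ball of dimension $d=q-p+2$, and we must show that $h_{I,g}$ is pluriharmonic.

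If $d\ge3$, the system $E_I$ has a tied root, and Theorem \ref{pluri} applies. If $d=2$, the system $E_I$ contains the forms $|xw|^2$ on $2\times2$ matrices, since $-1\in K_I$ separates the orders. Moreover $h_{I,g}$ is harmonic in each factor of the bidisc, which supplies the form $\det x$. These span all Hermitian forms. So $P_0\phi\in\sq$.

Conversely, let $V$ be the closed $G$-invariant space of functions on $\mathcal Y$ which defines $\sq$. The stabilizer in $K$ of a point of $\mathcal Y$ acts on $\R^q$ through $S(O(p-1)\times O(q-p+1))$. So the $K$-type $\mathcal B$ occurs exactly once in $C(\mathcal Y)$. It consists of the functions
$$\phi_T(Y)=\operatorname{tr}(T|_{Y^-}),\qquad T\in S^2_0\R^q,$$
where $Y^-$ is the projection of $Y$ to $\R^q$.

On the standard Shilov boundary we have $Y=Y_0+\R(z+w)$, with $z\in S^1$ and $w\in S^{d-1}$, and $\phi_T=\mathrm{const}+T(w)$. This function is invariant under the circle group, and for a suitable $T$ it is not constant. A circular pluriharmonic function is constant, so $\phi_T\notin V$. Hence $V$ does not contain the $K$-type $\mathcal B$. The $\mathcal B$-component of $\nabla^2P_0\phi(o)$ therefore vanishes for all $\phi\in V$, and by invariance $\sq\subset\sh_0(E_{p,q})$.
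\end{proof}

\section{The spaces which occur}

We conclude with the two corollaries and the last assertion of the Main Theorem.

\medskip
\noindent{\sl Proof of Corollary A.}
Suppose that a second order system characterizes the Poisson integrals over $G/Q$. We may replace it by the system $E$ of all real operators of order at most two which annihilate them. Since $r\ge2$, there are harmonic functions which are not strongly harmonic, so $E\ne\R\De$. The space $\sh(E)$ contains some $\sP_\a$. This excludes (a) by Corollary \ref{fibre}, and (d) and (e) by (\ref{kernel}). Case (c) is excluded because $u$ is not strongly harmonic. So we have to decide when (b) occurs, and by Section 3 we may assume that $\Sigma$ is classical.

In type $A$, $\fp$ consists of the traceless elements of a Euclidean Jordan algebra. For $z$ in this algebra take $T(x)=\operatorname{tr}(zx^2)$, and let $v$ be $s$ times the traceless part of $z$. All roots are free, since the square of a traceless Hermitian $2\times2$ block is scalar. By Step 1(i) of Section 3, a suitable $s$ gives any prescribed $\a_i$.

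In the other types, up to triality, $\a=\a_1$ and $R$ is given by Step 1(iv), or $\Sigma\ne D_r$, $\a=\a_r$ and $R$ is given by Step 1(iii). The traceless forms in $R$ are then exactly those which vanish on $W\omega_\a$. By (\ref{free}), $\operatorname{tr}T$ is a positive multiple of $\operatorname{tr}q$. So the traceless symbols of $E$ vanish on $K\cdot\omega_\a$. Conversely, if some nonzero quadratic forms vanish on this orbit, then by Corollary \ref{cons}(ii) they generate with $\De$ a system in case (b). For $D_4$ one needs all the $x_ix_j$ in $R$, which is true in the examples below. We must therefore decide whether $K\cdot\omega_\a$ lies on a quadric cone.

For $\a_1$ we take the $2\times2$ minors for $\so(p,q)$, and $x\wedge x$ for $\so(n,\C)$. In the Hermitian case we take the real parts of the holomorphic quadrics which define the elements of rank one. For $\fsp(r,q)$ and $\fsp(r,\C)$, the Zariski closure in $\fp_\C$ of the cone over the orbit consists of all matrices, respectively all symmetric matrices, of rank at most two. By polarization no quadric contains it.

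For $\a_r$ we take the traceless part of $xx^*$ for $\so(r,q)$, $\mathfrak{su}(r,q)$ and $\fsp(r,q)$, and the traceless part of $x^2$ for $\fsp(r,\C)$. For tube domains we take the component of $[x,Jx]$ in $[\fk,\fk]$. Three cases are left.

For $\so(2r+1,\C)$, $r\ge3$, the module $S^2_0\fp$ has three irreducible components. Two are given by $x\wedge x$ and by the traceless part of $x^2$, and these are not zero at $\omega_r$. The complexification of the third contains the square of a linear form, which cannot vanish on an orbit.

For $\so^*(4r+2)$ and $\mathfrak e_{6(-14)}$, no holomorphic quadric vanishes on the Shilov boundary. The traceless Hermitian forms have two irreducible components (see \cite{BBDR}). One is $[\fk,\fk]$, and it does not vanish at $\omega_r$ because the domain is not of tube type. The complexification of the other contains a product of a linear and an antilinear form. Such a product cannot vanish identically on the connected analytic manifold $\mathcal S$. \qed

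\medskip
\noindent{\sl End of the proof of the Main Theorem.}
Lemma \ref{rankone}, Sections 4--6 and Corollary A show that the list is complete, and that (3) and (5) occur. Cases (1) and (2) clearly occur. For (4) we take $\mathcal A+\mathcal B$ when $\fg=\so(p,p)$, and the traceless part of $x^2$ when $\fg=\so(2r,\C)$.

In the remaining cases of type $A$, put $M_{ij}=x_{ii}x_{jj}-|x_{ij}|^2$. The form $M_{13}-M_{14}-M_{23}+M_{24}$ vanishes on matrices of rank one and does not change when a scalar is added to $x$. So its $K$-translates vanish on $W\omega_1$. By Corollary \ref{cons}(ii) we are in the situation of Step 1(ii) of Section 3, and Proposition \ref{twin} applies. \qed

\medskip
\noindent{\sl Proof of Corollary B.}
The orthogonal complement of the subbundle is a parallel system which strictly contains $\R\De$. For a locally symmetric space of noncompact type we use the Main Theorem and Corollary \ref{local}, or (\ref{bochner}) in rank one. For compact type, the substitution $\fp\mapsto i\fp$ leaves $\sj$ unchanged, and the conclusion is the same.

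Otherwise we use Berger's list \cite{Be}. For holonomy $SO(n)$, $G_2$ or $Spin(7)$, the traceless symmetric tensors are irreducible. Then $\nabla f$ is parallel, and hence zero.

Apart from the K\"ahler cases, there remain the quaternionic K\"ahler manifolds with nonzero scalar curvature. On such a manifold $\operatorname{div}(\mathsf Q\nabla^2f)-a\nabla\De f$ is obtained from $\nabla f$ by an endomorphism which depends linearly and equivariantly on the curvature. The curvature is a multiple of that of quaternionic hyperbolic space, plus a tensor in an irreducible module which does not occur among the endomorphisms \cite[Chapter 14]{Be}. So (\ref{bochner}) holds with $b\ne0$, and $f$ is constant. \qed

\begin{thebibliography}{BBDR}
\bibitem[BBDR]{BBDR} C. Benson, D. Buraczewski, E. Damek, G. Ratcliff, {\it Differential systems of type $(1,1)$ on Hermitian symmetric spaces and their solutions}, J. Funct. Anal. 215 (2004).
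\bibitem[BV]{BV} N. Berline, M. Vergne, {\it \'Equations de Hua et noyau de Poisson}, Lecture Notes in Math. 880, Springer, 1981.
\bibitem[Be]{Be} A. Besse, {\it Einstein manifolds}, Springer, 1987.
\bibitem[B+]{B+} A. Bonami, D. Buraczewski, E. Damek, A. Hulanicki, R. Penney, B. Trojan, {\it Hua system and pluriharmonicity for symmetric irreducible Siegel domains of type II}, J. Funct. Anal. 188 (2002), 38--74.
\bibitem[Bu]{Bu} D. Buraczewski, {\it The Hua system on irreducible Hermitian symmetric spaces of nontube type}, Ann. Inst. Fourier 54 (2004), 81--127.
\bibitem[CM]{CM} W. Casselman, D. Mili\v ci\'c, {\it Asymptotic behavior of matrix coefficients of admissible representations}, Duke Math. J. 49 (1982).
\bibitem[FK]{FK} J. Faraut, A. Kor\'anyi, {\it Analysis on symmetric cones}, Oxford, 1994.
\bibitem[He]{He} S. Helgason, {\it Geometric analysis on symmetric spaces}, Amer. Math. Soc., 1994.
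\bibitem[He2]{He2} S. Helgason, {\it Some results on invariant differential operators on symmetric spaces}, Amer. J. Math. 114 (1992).
\bibitem[Hua]{Hua} L. K. Hua, {\it Harmonic analysis of functions of several complex variables in the classical domains}, Amer. Math. Soc., 1963.
\bibitem[J]{J} K. Johnson, {\it Generalized Hua operators and parabolic subgroups}, Ann. of Math. 120 (1984).
\bibitem[JK]{JK} K. Johnson, A. Kor\'anyi, {\it The Hua operators on bounded symmetric domains of tube type}, Ann. of Math. 111 (1980).
\bibitem[JW]{JW} K. Johnson, N. Wallach, {\it Composition series and intertwining operators for the spherical principal series I}, Trans. Amer. Math. Soc. 229 (1977); part II, by K. Johnson, ibid. 215 (1976).
\bibitem[K+]{K+} M. Kashiwara, A. Kowata, K. Minemura, K. Okamoto, T. Oshima, M. Tanaka, {\it Eigenfunctions of invariant differential operators on a symmetric space}, Ann. of Math. 107 (1978).
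\bibitem[KM]{KM} A. Kor\'anyi, P. Malliavin, {\it Poisson formula and compound diffusion associated to an overdetermined elliptic system on the Siegel halfplane of rank two}, Acta Math. 134 (1975).
\bibitem[KR]{KR} B. Kostant, S. Rallis, {\it Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971).
\bibitem[KZ]{KZ} K. Koufany, G. Zhang, {\it Hua operators and Poisson transform for bounded symmetric domains}, J. Funct. Anal. 236 (2006), 546--580.
\bibitem[Lo]{Lo} O. Loos, {\it Bounded symmetric domains and Jordan pairs}, Univ. of California, Irvine, 1977.
\bibitem[Od]{Od} H. Oda, {\it Generalization of Harish-Chandra's basic theorem for Riemannian symmetric spaces of non-compact type}, arXiv:math/0502230.
\bibitem[OS]{OS} T. Oshima, N. Shimeno, {\it Boundary value problems on Riemannian symmetric spaces of the noncompact type}, arXiv:1011.1314.
\bibitem[Ro]{Ro} M. Ronan, {\it Lectures on buildings}, Academic Press, 1989.
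\end{thebibliography}

\end{document}
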